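\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\rjk}{\mathcal{R}_{j,k}}
\newcommand{\rkj}{\mathcal{R}_{k,j}}
\newcommand{\intl}{\int\limits}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Inversion of Radon Transforms by Duality]{Inversion of Radon Transforms for Mutually Orthogonal Affine Planes by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the transform that integrates a function on the manifold of affine $j$-planes in $\rn$ over the planes crossing a given $k$-plane orthogonally. For $j+k=n-1$, B.~Rubin and Y.~Wang inverted it on a weighted Lebesgue space by two successive reductions to the Funk transform. We give a short proof of their theorem from the Fourier inversion formula and the Lebesgue differentiation theorem. The proof also removes the logarithmic factor from their hypothesis and recovers the function at each Lebesgue point as the limit of a single absolutely convergent integral.
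\end{abstract}

\maketitle

\section{Introduction}

Let $G(n,j)$ be the manifold of affine $j$-planes in $\rn$, and let $|\tau|$ be the distance from a plane $\tau$ to the origin. The mixed Radon transform of a function $f$ on $G(n,j)$ is the function $\rjk f$ on $G(n,k)$ whose value at $\zeta$ is the integral of $f$ over the $j$-planes that cross $\zeta$ orthogonally. This paper concerns the recovery of $f$ from $\rjk f$ when $j+k=n-1$.

The endpoints $j=0$ and $k=0$ give the hyperplane Radon transform $R$ and its dual $R^*$. For general $j+k=n-1$, with $n$ odd and $f$ smooth and compactly supported, Gonzalez \cite{Go} proved that
\begin{equation}\label{gonz}
f=c\,\rkj(-\Delta)^{(n-1)/2}\rjk f,
\end{equation}
where $\Delta$ acts along the fibers of $G(n,k)$. Rubin and Wang \cite[Theorem 7.3]{RW} removed the restrictions on parity, smoothness and support. They reconstructed every function in the class $L_{\log}(G(n,j))$ defined by
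\begin{equation}\label{llog}
\intl_{G(n,j)}\frac{|f(\tau)|}{1+|\tau|}\,\log(2+|\tau|)\,d\tau<\infty
\end{equation}
by inverting first $R^*$ and then $R$ in suitable subspaces. Their proof uses a weighted inequality for $R$, a Kelvin-type relation between $R^*$ and $R$, the projective equivalence of $R$ with the Funk transform, and the inversion of the Funk transform on $L^1$ by fractional differentiation of spherical means. We know of no other proof in this generality.

Our argument needs none of these results. For a test function $g$ we write down a solution $\psi$ of the dual equation $\rkj\psi=g$. By duality, $\int fg=\int(\rjk f)\,\psi$, and it remains to let $g$ concentrate at a point. The only assumption on $f$ is
\begin{equation}\label{lstar}
\intl_{G(n,j)}\frac{|f(\tau)|}{1+|\tau|}\,d\tau<\infty .
\end{equation}
We denote this class by $L^1_*(G(n,j))$. It contains $L_{\log}(G(n,j))$.

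The ingredients have earlier sources. Pairing the data with a solution of the adjoint equation is the mollifier method of Louis and Maass \cite{LM}. The fiberwise Fourier transform was used by Strichartz \cite{Str} to diagonalize Radon transforms between Grassmannian bundles, and by Gonzalez and Kakehi \cite{GK} for transforms defined by inclusion. Our solution of the dual equation is a Fourier form of \eqref{gonz}, and for $k=0$ its decay is known from Solmon \cite{So}. The point of the present paper is that this decay is exactly what is needed to pair the solution with $\rjk f$ for every $f$ satisfying \eqref{lstar}. Results for radial functions and for functions in the range of the $j$-plane transform, which allow $j+k<n-1$, can be found in \cite{RW, RW20, RW21, Wa} and are not treated here.

\medskip

{\bf Plan of the Paper and Main Results.} Section 2 fixes the notation and states the two classical theorems that we use. Section 3 contains the duality relation and the existence of $\rjk f$ under \eqref{lstar}. The dual equation is solved in Section 4. In Section 5 we obtain

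(a) a one-step inversion formula on $L^1_*(G(n,j))$ (Theorem \ref{main});

(b) the two-step formula of Rubin and Wang on $L_{\log}(G(n,j))$, as a consequence of (a) (Theorem \ref{two}).

\section{Preliminaries}

\subsection{Notation}

Throughout, $n\ge2$, $j,k\ge0$, and $j+k=n-1$. For a Euclidean space $X$, we denote by $G_j(X)$ the manifold of its linear $j$-subspaces, by $G(j,X)$ the manifold of its affine $j$-planes, and by $S(X)$ its unit sphere. Both $G_j(X)$ and $S(X)$ carry their invariant probability measures. Linear subspaces carry Lebesgue measure, and integration over $\{0\}$ means evaluation at $0$.

A plane $\tau\in G(n,j)$ is written as $\tau=\xi+u=(\xi,u)$, where $\xi\in G_j(\rn)$ and $u\in\xi^\perp$. Then $|\tau|=|u|$ and $d\tau=d\xi\,du$. For $k$-planes we write $\zeta=(\eta,v)$.

Let $\sigma_m$ be the area of the $m$-dimensional unit sphere, with $\sigma_0=2$. If $\dim X=m+1$, polar coordinates take the form
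\begin{equation}\label{polar}
\intl_{S(X)}d\om\intl_{\bbr}F(s\om)\,|s|^m\,ds=\frac{2}{\sigma_m}\intl_X F(y)\,dy .
\end{equation}

We fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. All functions are Borel measurable, and $C$ denotes a constant whose value may change.

\subsection{Two Classical Theorems}

See \cite[Chapters 3 and 8]{Fo} for the following facts.

\smallskip

{\it Fourier inversion.} Let $\beta$ be continuous and integrable on $\bbr^m$. If $\check\beta(z)=\int e^{iz\cdot y}\beta(y)\,dy$ is integrable, then $\int e^{-iz\cdot y}\check\beta(z)\,dz=(2\pi)^m\beta(y)$ for all $y$.

\smallskip

{\it Lebesgue differentiation.} If $f$ is locally integrable on $\bbr^m$, then almost every $x$ is a Lebesgue point of $f$. This means that the average of $|f-f(x)|$ over the ball of radius $\e$ about $x$ tends to $0$ with $\e$.

\smallskip

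We apply the second theorem on $G(n,j)$ with the metric
\[
\rho(\tau,\tau')=\big(\|P_\xi-P_{\xi'}\|^2+|u-u'|^2\big)^{1/2},
\]
where $P_\xi$ is the orthogonal projection onto $\xi$ and $\|\cdot\|$ is the Hilbert--Schmidt norm. This is legitimate because, in local charts, $\rho$ is comparable to the Euclidean distance and $d\tau$ has a smooth positive density. For $\e>0$, put
\begin{equation}\label{bump}
g_{\tau,\e}(\tau')=c_{\tau,\e}\,\chi\big(\rho(\tau,\tau')/\e\big),
\end{equation}
with $c_{\tau,\e}$ chosen so that $\int g_{\tau,\e}=1$. Then $g_{\tau,\e}\in C_c^\infty(G(n,j))$. For fixed $\tau$ and small $\e$, this function is supported in the closed $\e$-ball about $\tau$ and is at most $C$ divided by the measure of that ball. Hence
\begin{equation}\label{leb}
\lim_{\e\to0}\intl_{G(n,j)}f(\tau')\,g_{\tau,\e}(\tau')\,d\tau'=f(\tau)
\end{equation}
at every Lebesgue point $\tau$ of a locally integrable function $f$.

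\section{Mixed Radon Transforms}

\subsection{Definitions}

The transform and its dual are given by
\begin{align}
(\rjk f)(\eta,v)&=\intl_{G_j(\eta^\perp)}d\xi\intl_\eta f(\xi+v+z)\,dz,\label{def}\\
(\rkj\psi)(\xi,u)&=\intl_{G_k(\xi^\perp)}d\eta\intl_\xi \psi(\eta+u+z)\,dz.\label{defd}
\end{align}
Since $\dim\xi^\perp=k+1$, each $\eta$ in \eqref{defd} equals $\xi^\perp\cap\om^\perp$ for some $\om\in S(\xi^\perp)$, and then $\eta^\perp=\bbr\om\oplus\xi$. Therefore
\begin{equation}\label{sph}
(\rkj\psi)(\xi,u)=\intl_{S(\xi^\perp)}d\om\intl_\xi\psi\big(\xi^\perp\cap\om^\perp,\,(u\cdot\om)\om+z\big)\,dz .
\end{equation}

The pairs $(\xi,\eta)$ with $\xi\perp\eta$ form a homogeneous space of $O(n)$. Let $\mu$ be its unique invariant probability measure. By uniqueness, $\mu$ can be obtained by integrating first over $\xi\in G_j(\eta^\perp)$ and then over $\eta$, or in the opposite order.

\subsection{Duality and Existence}

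The next lemma is contained in \cite[Lemma 3.2 and (5.2)]{RW}. We include a direct proof.

\begin{lemma}\label{dual}
Let $f\in L^1_*(G(n,j))$. Then the integral $\rjk f$ converges absolutely almost everywhere. If $|\psi(\zeta)|\le C(1+|\zeta|)^{-n}$, then
\begin{equation}\label{dr}
\intl_{G(n,k)}(\rjk f)(\zeta)\,\psi(\zeta)\,d\zeta=\intl_{G(n,j)}f(\tau)\,(\rkj\psi)(\tau)\,d\tau,
\end{equation}
and both integrals converge absolutely.
\end{lemma}

\begin{proof}
First let $f$ and $\psi$ be arbitrary nonnegative functions. Insert \eqref{def} in the left-hand side of \eqref{dr} and write $v=p+z'$, where $p\in(\xi\oplus\eta)^\perp$ and $z'\in\xi$. We obtain
\[
\int d\mu(\xi,\eta)\intl_{(\xi\oplus\eta)^\perp}dp\intl_\eta f(\xi+p+z)\,dz\intl_\xi\psi(\eta+p+z')\,dz' .
\]
By symmetry, the right-hand side equals the same expression.

Now take $w(\zeta)=(1+|\zeta|^2)^{-n/2}$ and put $a=\int_{\bbr^j}(1+|z|^2)^{-n/2}dz<\infty$. By \eqref{sph},
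\[
(\rkj w)(\xi,u)=a\intl_{S(\xi^\perp)}\frac{d\om}{(1+(u\cdot\om)^2)^{(k+1)/2}}=\frac{a}{(1+|u|^2)^{1/2}} .
\]
Indeed, the spherical integral is the volume of the ellipsoid $\{x\in\xi^\perp:|x|^2+(u\cdot x)^2\le1\}$ divided by the volume of the unit ball. Thus $\int(\rjk|f|)\,w<\infty$ for $f\in L^1_*(G(n,j))$. This gives the convergence assertions, and \eqref{dr} follows by linearity.
\end{proof}

\section{Solution of the Dual Equation}

Let $g\in C_c^\infty(G(n,j))$, and let
\[
\hat g(\xi,y)=\intl_{\xi^\perp}e^{-iu\cdot y}g(\xi,u)\,du,\qquad y\in\xi^\perp,
\]
be its Fourier transform along the fibers. Because $j+k=n-1$, a subspace $\eta$ and a nonzero vector $y\in\eta^\perp$ determine exactly one $j$-subspace orthogonal to both, namely $\eta^\perp\cap y^\perp$. We define
\begin{equation}\label{T}
(Tg)(\eta,v)=\gamma\intl_{\eta^\perp}e^{iv\cdot y}\,b(\eta,y)\,dy,\qquad b(\eta,y)=|y|^k\,\hat g(\eta^\perp\cap y^\perp,y),
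\end{equation}
where $\gamma=\sigma_k/(2(2\pi)^n)$.

\begin{lemma}\label{decay}
There is a constant $C$, depending on $g$, such that
\[
|(Tg)(\zeta)|\le C(1+|\zeta|)^{-n}\quad\text{for all }\zeta\in G(n,k).
\]
\end{lemma}

\begin{proof}
We use the standard estimate for the Fourier transform of a symbol. Write $y=s\om$ with $s>0$ and $\om\in S(\eta^\perp)$. Then
\begin{equation}\label{slice}
b(\eta,s\om)=s^k\intl_\bbr e^{-ist}h(\eta,\om,t)\,dt,
\end{equation}
where
\[
h(\eta,\om,t)=\intl_\eta g(\eta^\perp\cap\om^\perp,\,t\om+z)\,dz .
\]
The pairs $(\eta,\om)$ form a compact manifold, and $h$ is smooth and vanishes for large $|t|$. So the integral in \eqref{slice} and all its derivatives in $\om$ and $s$ decrease rapidly in $s$, uniformly in $(\eta,\om)$. Since $\nabla_y=s^{-1}(\om\,s\partial_s+\nabla_\om)$, it follows that
\begin{equation}\label{symb}
|\partial_y^\alpha b(\eta,y)|\le C\,|y|^{k-|\alpha|}(1+|y|)^{-n-1},\qquad|\alpha|\le n+1,
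\end{equation}
uniformly in $\eta$. As $\dim\eta^\perp=j+1$, the function $b(\eta,\cdot)$ is integrable and $Tg$ is bounded.

For $|v|\ge1$, split $b=b_1+b_2$ with $b_1=\chi(|v||y|)\,b$. The derivatives of $\chi(|v||y|)$ are supported where $|y|$ is comparable to $1/|v|$. Hence $b_2$ also satisfies \eqref{symb}, uniformly in $v$. Estimate the contribution of $b_1$ to \eqref{T} directly, and in the contribution of $b_2$ integrate by parts $n+1$ times in the direction of $v$. Using $j+k=n-1$, we get
\[
|(Tg)(\eta,v)|\le C\intl_0^{1/|v|}s^{n-1}\,ds+\frac{C}{|v|^{n+1}}\intl_{1/(2|v|)}^\infty\frac{ds}{s^2}\le\frac{C}{|v|^n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{solve}
For every $g\in C_c^\infty(G(n,j))$ we have $\rkj Tg=g$.
\end{lemma}

\begin{proof}
Fix $\xi$, a vector $\om\in S(\xi^\perp)$ and $t\in\bbr$. Let $\eta=\xi^\perp\cap\om^\perp$, so that $\eta^\perp=\bbr\om\oplus\xi$. For $z\in\xi$, formula \eqref{T} reads
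\[
(Tg)(\eta,t\om+z)=\gamma\intl_\xi e^{iz\cdot y}\beta(y)\,dy,\qquad\beta(y)=\intl_\bbr e^{its}\,b(\eta,s\om+y)\,ds .
\]
The function $\beta$ is integrable and continuous on $\xi$, by \eqref{symb} and dominated convergence. The left-hand side is integrable in $z$, by Lemma \ref{decay}. Fourier inversion at $y=0$ gives
\[
\intl_\xi(Tg)(\eta,t\om+z)\,dz=\gamma(2\pi)^j\beta(0)=\gamma(2\pi)^j\intl_\bbr e^{its}|s|^k\,\hat g(\xi,s\om)\,ds,
\]
because $\eta^\perp\cap\om^\perp=\xi$. Put $t=u\cdot\om$ and integrate over $\om\in S(\xi^\perp)$. By \eqref{sph} and \eqref{polar},
\[
(\rkj Tg)(\xi,u)=\frac{1}{(2\pi)^{k+1}}\intl_{\xi^\perp}e^{iu\cdot y}\,\hat g(\xi,y)\,dy=g(\xi,u).\qedhere
\]
\end{proof}

\begin{remark}
The choice of $T$ is explained by \eqref{gonz}. Inverting the Fourier integral in \eqref{slice} and using \eqref{polar}, we have
\[
(\rjk g)(\eta,v)=\intl_{S(\eta^\perp)}h(\eta,\om,\om\cdot v)\,d\om=\frac1{\pi\sigma_j}\intl_{\eta^\perp}e^{iv\cdot y}\,|y|^{1-n}\,b(\eta,y)\,dy .
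\]
Thus $Tg=\pi\sigma_j\gamma\,(-\Delta)^{(n-1)/2}\rjk g$, and Lemma \ref{solve} is Gonzalez's formula for test functions, with $n$ of either parity.
\end{remark}

\section{Inversion Formulas for $\rjk f$}

\subsection{The One-Step Formula}

\begin{theorem}\label{main}
Let $j,k\ge0$, $j+k=n-1$, and $f\in L^1_*(G(n,j))$. Then $\vp=\rjk f$ exists almost everywhere, and
\begin{equation}\label{inv}
f(\tau)=\lim_{\e\to0}\intl_{G(n,k)}\vp(\zeta)\,(Tg_{\tau,\e})(\zeta)\,d\zeta,
\end{equation}
where $g_{\tau,\e}$ and $T$ are defined by \eqref{bump} and \eqref{T}. The integrals converge absolutely. The formula holds at every Lebesgue point of $f$, hence almost everywhere and at every point of continuity.
\end{theorem}

\begin{proof}
Let $g\in C_c^\infty(G(n,j))$. By Lemma \ref{decay}, we may take $\psi=Tg$ in Lemma \ref{dual}. Lemma \ref{solve} then gives
\begin{equation}\label{weak}
\intl_{G(n,k)}\vp\;Tg\,d\zeta=\intl_{G(n,j)}f\;\rkj Tg\,d\tau=\intl_{G(n,j)}fg\,d\tau .
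\end{equation}
Take $g=g_{\tau,\e}$ and apply \eqref{leb}.
\end{proof}

\begin{remark}
Let $j,k\ge1$. The class $L^1_*(G(n,j))$ is strictly larger than $L_{\log}(G(n,j))$, as the function $(2+|\tau|)^{-k}\log^{-2}(2+|\tau|)$ shows. Condition \eqref{lstar} is sharp even for existence: if it fails for a nonnegative, radial, locally integrable $f$, then $\rjk f\equiv\infty$ by \cite[Theorem 5.2]{RW}.
\end{remark}

\subsection{The Two-Step Formula}

Theorem \ref{main} includes the endpoints $j=0$ and $k=0$. So, in any Euclidean space $X$ of dimension $m+1\ge2$, formula \eqref{inv} inverts the hyperplane transform $R_X=\mathcal R_{0,m}$ on $L^1_*(X)$ and its dual $R_X^*=\mathcal R_{m,0}$ on $L^1_*(G(m,X))$. We write $R_X^{-1}$ and $(R_X^*)^{-1}$ for these inverses.

Following \cite{RW}, consider the function
\[
\tilde f(\xi,\eta,p)=\intl_\eta f(\xi+p+z)\,dz,\qquad\xi\perp\eta,\quad p\in(\xi\oplus\eta)^\perp .
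\]
For fixed $\xi$ it is a function $\tilde f_\xi$ of the hyperplane $\eta+p$ in $\xi^\perp$. For fixed $\eta$ it is a function $\tilde f_\eta$ of the hyperplane $\xi+p$ in $\eta^\perp$. By \eqref{def},
\begin{equation}\label{fact}
\tilde f_\xi=R_{\xi^\perp}[f(\xi,\cdot)],\qquad(\rjk f)(\eta,\cdot)=R^*_{\eta^\perp}\tilde f_\eta ,
\end{equation}
wherever the integrals converge absolutely.

\begin{theorem}[{\cite[Theorem 7.3]{RW}}]\label{two}
Let $j,k\ge1$, $j+k=n-1$, $f\in L_{\log}(G(n,j))$, and $\vp=\rjk f$. Then, almost everywhere,
\begin{equation}\label{twostep}
\tilde f_\eta=(R^*_{\eta^\perp})^{-1}[\vp(\eta,\cdot)],\qquad f(\xi,\cdot)=R_{\xi^\perp}^{-1}\tilde f_\xi .
\end{equation}
\end{theorem}

\begin{proof}
STEP 1. For $u\in\xi^\perp$,
\[
\intl_{S(\xi^\perp)}\frac{d\om}{1+|u\cdot\om|}=C\intl_0^{\pi/2}\frac{\cos^{k-1}\theta\,d\theta}{1+|u|\sin\theta}\le C\,\frac{\log(2+|u|)}{1+|u|}.
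\]
Writing $\eta=\xi^\perp\cap\om^\perp$ and $u=p+z$, we obtain from \eqref{llog}
\[
\int d\mu(\xi,\eta)\intl_{(\xi\oplus\eta)^\perp}\frac{dp}{1+|p|}\intl_\eta|f(\xi+p+z)|\,dz
=\intl_{G(n,j)}|f(\xi,u)|\,d\tau\intl_{S(\xi^\perp)}\frac{d\om}{1+|u\cdot\om|}<\infty .
\]
Hence $\tilde f_\eta\in L^1_*(G(j,\eta^\perp))$ for almost all $\eta$. The first formula in \eqref{twostep} follows from \eqref{fact} and Theorem \ref{main}.

STEP 2. By \eqref{weak}, the integrals whose limit is taken in Step 1 are local averages of $\tilde f_\eta$, so they are jointly measurable in $(\xi,\eta,p)$. By Fubini's theorem, Step 1 therefore recovers $\tilde f_\xi$ almost everywhere for almost all $\xi$. Moreover, \eqref{llog} gives $f(\xi,\cdot)\in L^1_*(\xi^\perp)$ for almost all $\xi$. The second formula now follows from \eqref{fact} and Theorem \ref{main}.
\end{proof}

\begin{remark}
In \cite[Corollaries 2.10 and 2.12]{RW}, the inverses of $R_X$ and $R_X^*$ on the same two classes are expressed through the Funk transform. An injective operator has only one inverse on its range, and in \eqref{twostep} the inverses act only on elements of the range. So \eqref{twostep} is the formula of Rubin and Wang, whichever way the inverses are evaluated. The Funk transform expressions themselves are neither used nor rederived here. The logarithm in \eqref{llog} enters only in Step 1, to control the intermediate function $\tilde f$, which does not occur in \eqref{inv}.
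\end{remark}

\end{document}
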